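\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dx}{\,\mathrm{d}x}

\title{Sharp Weyl and Koksma theorems on analytic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergelson and Moreira proved that $(a_1(n)x_1,\dots,a_k(n)x_k)_{n\in\N}$ is uniformly distributed for almost every point of a non-degenerate analytic curve in $\R^k$, provided that each $a_i$ is $\delta$-scattered for all $\delta>0$. We show that $\delta=1/k$ suffices, and that on every such curve no larger $\delta$ does.

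We then adjoin any number of coordinates $g_j(x)^{b_j(n)}$, under an optimal condition on the clustering of the exponents $b_j$. This proves two conjectures of Bergelson and Moreira. For scattered exponents we determine exactly when such coordinates can be adjoined.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and statement of the results}

Two theorems lie at the origin of metric uniform distribution. Weyl \cite{Weyl} proved that if the values of $a:\N\to\R$ do not cluster too much, then $(a(n)x)_{n\in\N}$ is uniformly distributed modulo $1$ (u.d.) for almost every $x$. Koksma \cite{Koksma} proved the same for $(x^n)_{n\in\N}$ and almost every $x>1$. To formulate Weyl's hypothesis, say that $a$ satisfies the \emph{growth condition with exponent $s$} if there is $c>0$ such that, for all large $n$,
\[
|a(m)-a(n)|>c\qquad\text{whenever}\qquad m>n+n/(\log n)^s.
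\]
Weyl's theorem holds for every $s>1$, and Ruzsa \cite{Ruzsa} showed that this kind of restriction on clustering is optimal.

Bergelson and Moreira \cite{BM} recently carried both theorems over to analytic curves. The purpose of this paper is to find the right hypotheses for their results. We measure clustering by the two quantities
\begin{align*}
E_\delta(a;N)&=\frac1{N^2}\sum_{m,n\le N}\big(1+|a(m)-a(n)|\big)^{-\delta},\qquad 0<\delta\le1,\\
Q(a;N)&=\frac1{N^2}\#\big\{(m,n):m,n\le N,\ \lfloor a(m)\rfloor=\lfloor a(n)\rfloor\big\}.
\end{align*}
Note that $Q\le 2E_\delta$.

\begin{definition}
A sequence $a:\N\to\R$ is \emph{$\delta$-scattered} if $E_\delta(a;N)\ll(\log N)^{-1-\epsilon}$ for some $\epsilon>0$, and \emph{scattered} if it is $\delta$-scattered for all $\delta\in(0,1]$. It is \emph{weakly $\delta$-scattered} if
\[
\sum_{r=1}^\infty E_\delta(a;2^r)<\infty .
\]
Several sequences have one of these properties \emph{jointly} if all their non-trivial real linear combinations have it.
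\end{definition}

The first two notions are those of \cite{BM}. The third is implied by the first, and all of them become more restrictive as $\delta$ decreases. Throughout, $U\subset\R$ is an open interval and analytic means real analytic on $U$. We study the sequence
\begin{equation}\label{eq:W}
\big(a_1(n)f_1(x),\dots,a_k(n)f_k(x)\big)_{n\in\N}.
\end{equation}

\begin{theorem}[{Bergelson and Moreira \cite[Theorem 1.7]{BM}}]\label{thm:BM}
Let $f_1,\dots,f_k$ be non-constant analytic functions and let $a_1,\dots,a_k$ be scattered. If the $a_i$ are jointly scattered, or if $1,f_1,\dots,f_k$ are linearly independent, then \eqref{eq:W} is u.d.\ in $\T^k$ for almost every $x$.
\end{theorem}

As is pointed out in \cite{BM}, this does not contain Weyl's theorem, whose hypothesis only makes a sequence $1$-scattered. Our first result contains both.

\begin{theorem}\label{thm:weyl}
Let $f_1,\dots,f_k$ be non-constant analytic functions and let $d$ be the dimension of the span of $f_1',\dots,f_k'$. Suppose that
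\begin{enumerate}
\item $a_1,\dots,a_k$ are jointly weakly $1/d$-scattered, or
\item $1,f_1,\dots,f_k$ are linearly independent and each $a_i$ is weakly $1/k$-scattered.
\end{enumerate}
Then \eqref{eq:W} is u.d.\ in $\T^k$ for almost every $x\in U$.
\end{theorem}

One might hope that Weyl's own hypothesis suffices in every dimension. It does not: neither the exponent $1/k$ nor the convergence of the series in (2) can be relaxed, on any curve.

\begin{theorem}\label{thm:weylsharp}
Let $k\ge2$ and let $1,f_1,\dots,f_k$ be linearly independent analytic functions. Let $\epsilon_r\in(0,1]$ satisfy $\epsilon_{r+1}/\epsilon_r\to1$ and $\sum_r\epsilon_r=\infty$. Then there are non-decreasing sequences $a_1,\dots,a_k:\N\to\N$ with
\[
E_\delta(a_i;2^r)\ll_\delta\epsilon_r^{k\delta}\qquad\text{for all }\delta\in(0,1),
\]
such that there is no $x\in U$ for which \eqref{eq:W} is u.d.
\end{theorem}

For $\epsilon_r=1/(r\log(r+2))$ these sequences are $\delta$-scattered for every $\delta>1/k$. In particular $(a_1(n)x_1,\dots,a_k(n)x_k)$ is u.d.\ for almost every point of $\R^k$, but for no point of the curve. In terms of the growth condition we obtain the following.

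\begin{corollary}\label{cor:growth}
Let $k\ge2$ and let $1,f_1,\dots,f_k$ be linearly independent analytic functions. The sequence \eqref{eq:W} is u.d.\ almost everywhere for all $a_1,\dots,a_k$ satisfying the growth condition with exponent $s$ if and only if $s>k$.
\end{corollary}

We turn to Koksma's theorem and to the longer sequence
\begin{equation}\label{eq:KW}
\big(g_1(x)^{b_1(n)},\dots,g_l(x)^{b_l(n)},\,a_1(n)f_1(x),\dots,a_k(n)f_k(x)\big)_{n\in\N},
\end{equation}
where $k=0$ is allowed. When all $g_j(x)=x$ and $k=0$, the case $b_j(n)=n+j$ is due to Franklin \cite{Franklin}, and the case $b_j(n)=b(n+j)$ with $b:\N\to\N$ injective is due to Niederreiter and Tichy \cite{NT}. Bergelson and Moreira \cite[Theorem 1.10 and Corollary 1.12]{BM} treat one scattered exponent ($l=1$), when the $f_i$ are polynomials or $k=1$. They conjecture the extensions to analytic $f_i$ and to $l>1$, and they ask in \cite[Question 1.13]{BM} for the conditions under which \eqref{eq:KW} is u.d.

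The next theorem needs far less than scatteredness of the $b_j$, and nothing about the $a_i$. We say that $c(n)\to\infty$ \emph{in density} if $\{n:c(n)<L\}$ has density zero for every $L$.

\begin{theorem}\label{thm:koksma}
Let $g_1,\dots,g_l:U\to(1,\infty)$ be non-constant analytic functions. Let $b_1,\dots,b_l:\N\to\R$ be non-negative outside a set of density zero, with
\begin{equation}\label{eq:loglog}
Q(b_j;N)=o\big(1/\log\log N\big).
\end{equation}
Suppose that $|\rho b_i(n)-b_j(n)|\to\infty$ in density whenever $i\ne j$ and $g_i=g_j^\rho$ for a constant $\rho$. Let $f_1,\dots,f_k$ be any analytic functions and $a_1,\dots,a_k$ any real sequences. Then, for almost every $x\in U$, the sequence \eqref{eq:KW} is u.d.\ if and only if \eqref{eq:W} is.
\end{theorem}

Condition \eqref{eq:loglog} is optimal, already for a single coordinate.

\begin{theorem}\label{thm:koksmasharp}
Let $g:U\to(1,\infty)$ be non-constant and analytic, and let $\kappa>0$. There is a non-decreasing $b:\N\to\N$ with $Q(b;N)\le\kappa/\log\log N$ for all large $N$, such that for almost every $x\in U$ the sequence $(g(x)^{b(n)})$ is not u.d.
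\end{theorem}

A scattered sequence satisfies \eqref{eq:loglog}, and its modulus tends to infinity in density. So Theorems \ref{thm:weyl} and \ref{thm:koksma} combine to give:

\begin{corollary}\label{cor:conj}
Let $f_i,a_i$ be as in Theorem \ref{thm:weyl}, let $g_1,\dots,g_l:U\to(1,\infty)$ be non-constant and analytic, and let $b_1,\dots,b_l$ be jointly scattered and non-negative outside a set of density zero. Then \eqref{eq:KW} is u.d.\ in $\T^{l+k}$ for almost every $x\in U$.
\end{corollary}

This proves Conjectures 1.11 and 4.5 of \cite{BM}. (The latter is stated with no sign condition on the $b_j$. One is needed, as $b_1(n)=-n$ shows.)

If the exponents are allowed to approach each other, the powers may cancel. Our last main result says that for scattered exponents this is the only thing that can go wrong.

\begin{theorem}\label{thm:criterion}
Let $g_1,\dots,g_l:U\to(0,\infty)$ be non-constant analytic functions and let each of $b_1,\dots,b_l$ be weakly $1/2$-scattered. Let $f_1,\dots,f_k$ be any analytic functions and $a_1,\dots,a_k$ any real sequences. Then, for almost every $x\in U$, the following are equivalent.
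\begin{enumerate}
\item The sequence \eqref{eq:KW} is u.d.\ in $\T^{l+k}$.
\item The sequence \eqref{eq:W} is u.d.\ in $\T^k$, and there is no non-zero $v\in\Z^l$ such that $\sum_jv_jg_j(x)^{b_j(n)}\to0$ along a set of $n$ of positive upper density.
\end{enumerate}
\end{theorem}

For non-constant $g_j$ this reduces \cite[Question 1.13]{BM} to the corresponding question about \eqref{eq:W} alone.

\begin{example}
The sequence $(x^n,x^{n+2^{-n}})$ is u.d.\ for almost every $x>2$ and for no $x\in(1,2)$. Indeed, $v_1x^n+v_2x^{n+2^{-n}}$ is asymptotic to $(v_1+v_2)x^n$ if $v_1+v_2\ne0$, and to $v_2(x/2)^n\log x$ otherwise.
\end{example}

We do not know the optimal exponent in case (1) of Theorem \ref{thm:weyl}, nor in Theorem \ref{thm:criterion}; see Section \ref{sec:final}.

\subsection{Structure of the paper}

Section \ref{sec:tools} collects standard tools. In Section \ref{sec:weyl} we prove Theorem \ref{thm:weyl}, by the second moment argument of \cite{BM} with a localized form of the estimate in Wright's appendix to that paper. (For Fourier decay arguments with expanding matrices, see also \cite{BKS,TZ}.) We then prove Theorem \ref{thm:weylsharp} by moving along the curve a construction modelled on Knapp's example from Fourier restriction theory.

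Section \ref{sec:koksma} contains the proofs of Theorems \ref{thm:koksma} and \ref{thm:koksmasharp}. They rest on the familiar principle that well separated powers behave like independent random variables (see \cite{Aistleitner}). We borrow Azuma's treatment of multiplicative systems \cite{Azuma}, and the idea of splitting a dependency graph into independent sets, as in Janson \cite{Janson}.

Theorem \ref{thm:criterion} is proved in Section \ref{sec:criterion}. The main ingredient is a weak type bound for logarithmic derivatives, in the spirit of Nazarov's work on exponential polynomials \cite{Nazarov} (see also \cite{Friedland}). Section \ref{sec:final} discusses what remains open and gives counterexamples to two further conjectures from \cite{BM}.

\section{Tools from metric uniform distribution}\label{sec:tools}

We write $e(t)=e^{2\pi it}$, and $\mu$ for Lebesgue measure. By Weyl's criterion, $(x_n)$ is u.d.\ in $\T^k$ if and only if $\frac1N\sum_{n\le N}e(v\cdot x_n)\to0$ for all non-zero $v\in\Z^k$. A subset of $U$ is called \emph{discrete} if it has no accumulation point in $U$. Its complement is a countable union of compact intervals. Thus, to prove an almost everywhere statement, we may work on a compact interval $I$ that avoids the zeros of finitely many given non-zero analytic functions. Implied constants may depend on $I$, on the functions involved and on the frequency in Weyl's criterion.

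Sorting the indices by the integer parts of the values and applying Cauchy--Schwarz gives, for all $y\in\R$,
\begin{equation}\label{eq:CS}
\#\big\{(m,n):m,n\le N,\ |a(m)-b(n)-y|\le1\big\}\ll N^2\sqrt{Q(a;N)Q(b;N)}.
\end{equation}
In particular, multiplying $a$ by a non-zero constant changes $Q(a;N)$ by a bounded factor. The same is clearly true of $E_\delta(a;N)$.

The first lemma is a variant of the criterion of Davenport, Erd\H{o}s and LeVeque \cite{DEL}.

\begin{lemma}\label{lem:BC}
Let $X\subset\R$ be bounded and measurable, let $z_n:X\to\C$ be measurable with $|z_n|\le1$, and put $F_N=\frac1N\sum_{n\le N}z_n$. Suppose that for every $\eta>0$
\[
\sum_{r=1}^\infty\ \max_{2^{r-1}<N\le2^r}\mu\{x\in X:|F_N(x)|>\eta\}<\infty .
\]
Then $F_N\to0$ almost everywhere on $X$. The hypothesis holds if $\int_X|F_N|^2\dx\ll\sum_jE_\delta(c_j;N)$ for finitely many weakly $\delta$-scattered sequences $c_j$.
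\end{lemma}

\begin{proof}
Let $N_s=\lceil(1+\eta)^s\rceil$. Each dyadic range contains $O_\eta(1)$ of these numbers, so by Borel--Cantelli $\limsup_s|F_{N_s}|\le\eta$ almost everywhere. Since $|F_N-F_{N_s}|\le2(1-N_s/N)$ for $N\ge N_s$, we get $\limsup_N|F_N|\le3\eta$ almost everywhere. The last assertion follows from Chebyshev's inequality, because $E_\delta(c;N)\le4E_\delta(c;2^r)$ for $2^{r-1}<N\le2^r$.
\end{proof}

We recall van der Corput's estimate \cite[Chapter VIII, Proposition 2]{Stein}. If $\theta$ is real and smooth, $|\theta^{(s)}|\ge\Lambda>0$ on an interval $J$, and either $s\ge2$ or $\theta'$ is monotone, then
\begin{equation}\label{eq:vdC}
\Big|\int_Je(\theta)\dx\Big|\ll_s\Lambda^{-1/s}.
\end{equation}
The following consequence is a quantitative form of Wright's argument in \cite[Appendix]{BM}.

\begin{lemma}\label{lem:jet}
Let $\theta$ be real and smooth on a compact interval $I$, let $r\in\N$ and put $G=\max_{1\le s\le r}|\theta^{(s)}|$. If $G\ge\Lambda\ge1$ and $|\theta^{(r+1)}|\le DG$ on $I$, where $D\ge1$, then
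\[
\Big|\int_Ie(\theta)\dx\Big|\ll_{r,I}D\Lambda^{-1/r}.
\]
\end{lemma}

\begin{proof}
Cut $I$ into $O(D)$ closed intervals $J$ of length at most $1/(2D)$. Let $G_0=\max_JG$, and choose $s\le r$ such that $|\theta^{(s)}|$ attains the value $G_0$ on $J$. As $|\theta^{(s+1)}|\le DG_0$ on $J$, we have $|\theta^{(s)}|\ge G_0/2$ throughout $J$. If $s\ge2$, the integral over $J$ is $O(\Lambda^{-1/r})$ by \eqref{eq:vdC}. If $s=1$, integration by parts bounds it by a multiple of $G_0^{-1}+\int_J|\theta''|/|\theta'|^2\dx\ll G_0^{-1}$.
\end{proof}

Finally, let $V$ be the span of $f_1',\dots,f_k'$, let $d=\dim V$ and fix a norm on $V$. Linearly independent analytic functions have a Wronskian that is not identically zero. On a compact interval $I$ that avoids the zeros of the Wronskian of a basis of $V$, we therefore have
\begin{equation}\label{eq:wronsk}
\max_{1\le s\le d}|p^{(s)}(x)|\gg\|p'\|\quad\text{and}\quad|p^{(s)}(x)|\ll_s\|p'\|\quad(s\ge1)
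\end{equation}
for all $x\in I$ and all functions $p$ with $p'\in V$.

\section{The sharp Weyl theorem along analytic curves}\label{sec:weyl}

\subsection{Proof of Theorem \ref{thm:weyl}}

Fix a non-zero $w\in\Z^k$ and an interval $I$ on which \eqref{eq:wronsk} holds. Put $\phi_n=\sum_iw_ia_i(n)f_i$ and $F_N=\frac1N\sum_{n\le N}e(\phi_n)$. By \eqref{eq:wronsk}, Lemma \ref{lem:jet} with $r=d$, and the trivial bound,
\[
\Big|\int_Ie(\phi_m-\phi_n)\dx\Big|\ll\big(1+\|\phi_m'-\phi_n'\|\big)^{-1/d}.
\]
There is a linear functional $\lambda$ on $V$ for which $c(n)=\lambda(\phi_n')$ is weakly $1/d$-scattered. In case (1), take evaluation at a point where no $f_i'$ vanishes. In case (2) we have $d=k$, and we take the coefficient of $f_j'$, where $w_j\ne0$. Since $\|\phi_m'-\phi_n'\|\gg|c(m)-c(n)|$, expanding the square gives $\int_I|F_N|^2\dx\ll E_{1/d}(c;N)$. Lemma \ref{lem:BC} and Weyl's criterion finish the proof. \qed

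\subsection{Proof of Theorem \ref{thm:weylsharp}}

On each dyadic block of indices we place the vectors $(a_1(n),\dots,a_k(n))$, up to signs, close to a segment normal to an osculating hyperplane of $f=(f_1,\dots,f_k)$. If the segment has length about $L$, this destroys equidistribution on an arc of length about $L^{-1/k}$. These arcs will cover the curve infinitely often.

\smallskip
\emph{Step 1: normal vectors.}
The vector product of $f'(t),\dots,f^{(k-1)}(t)$ is orthogonal to these $k-1$ vectors. Its $i$-th coordinate is, up to sign, the Wronskian of $\{f_j':j\ne i\}$, and so it vanishes only on a discrete set. Hence $U$ is covered by countably many sets $I$, each either a single point or a compact interval on which no coordinate vanishes.

For each such $I$ there are a constant $C_I$ and vectors $\omega(t)\in\R^k$, $t\in I$, such that $|\omega_i(t)|\ge1$ for all $i$ and
\begin{equation}\label{eq:taylor}
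\big|\omega(t)\cdot(f(x)-f(t))\big|\le C_I|x-t|^k,\qquad\sum_i|f_i(x)-f_i(t)|\le C_I|x-t|
\end{equation}
for all $x,t\in I$. For an interval, take a large fixed multiple of the vector product and use Taylor's theorem. For a point, take $\omega=(1,\dots,1)$. Choose $c_I>0$ with $20C_Ic_I^k+C_Ic_I\le1/20$.

Put $L_r=\lceil\epsilon_r^{-k}\rceil$. Since $\epsilon_{r+1}/\epsilon_r\to1$, there is $r_0$ such that $L_r\le2^r$ for $r\ge r_0$. We assign to each $r\ge r_0$ one of the sets, $I_r$, and a point $t_r\in I_r$, so that every $x\in U$ lies in infinitely many of the sets
\[
J_r=\{x\in I_r:|x-t_r|\le c_{I_r}\epsilon_r\}.
\]
To do so, list the sets $I$ with each one repeated infinitely often, and cover them in turn. Each requires only finitely many consecutive values of $r$, because $\sum\epsilon_r=\infty$.

\smallskip
\emph{Step 2: the sequences.}
Let $a_i(n)=n$ for $n\le2^{r_0}$. Given $r\ge r_0$, write $\omega=\omega(t_r)$, $L=L_r$ and $\sigma_i=\operatorname{sign}\omega_i$, and put
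\[
\psi_s(x)=\sum_{i=1}^k\sigma_i\big\lfloor s|\omega_i|\big\rfloor f_i(x),\qquad s=1,\dots,10L.
\]
The coefficient of $f_i$ differs from $s\omega_i$ by at most $1$, and $L\le2\epsilon_r^{-k}$. So \eqref{eq:taylor} gives
\begin{equation}\label{eq:flat}
|\psi_s(x)-\psi_s(t_r)|\le10LC_{I_r}|x-t_r|^k+C_{I_r}|x-t_r|\le\tfrac1{20}\qquad(x\in J_r).
\end{equation}
By the pigeonhole principle there are $s_1<\dots<s_L$ for which the numbers $\psi_{s_q}(t_r)$ lie, modulo $1$, in one arc of length $1/10$. Divide the block $2^r<n\le2^{r+1}$ into $L$ runs of consecutive integers whose lengths differ by at most $1$. On the $q$-th run set
\[
a_i(n)=M_r+\big\lfloor s_q|\omega_i|\big\rfloor,
\]
where $M_r$ is an integer exceeding all earlier values of all the sequences by at least $L$. The sequences $a_i$ are non-decreasing.

\smallskip
\emph{Step 3: failure of equidistribution.}
Let $x\in J_r$. On the $q$-th run of block $r$ we have
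\[
\sum_i\sigma_ia_i(n)f_i(x)=M_r\sum_i\sigma_if_i(x)+\psi_{s_q}(x).
\]
By \eqref{eq:flat}, all these numbers lie modulo $1$ in one arc of length $1/5$. Therefore
\[
\Big|2^{-r}\sum_{2^r<n\le2^{r+1}}e\Big(\sum_i\sigma_ia_i(n)f_i(x)\Big)\Big|\ge\cos\frac\pi5 .
\]
For every $x\in U$ this happens for infinitely many $r$, and hence infinitely often with the same $\sigma\in\{\pm1\}^k$. By Weyl's criterion, \eqref{eq:W} is not u.d.

\smallskip
\emph{Step 4: clustering.}
Since $|\omega_i|\ge1$, the values of $a_i$ on the $q$-th and $q'$-th runs of a block differ by at least $|q-q'|$. So for $n$ in block $r$ and $0<\delta<1$,
\[
\sum_{m\le2^{r+1}}\big(1+|a_i(m)-a_i(n)|\big)^{-\delta}\ll\frac{2^r}{L_r}\sum_{j=1}^{L_r}j^{-\delta}+2^rL_r^{-\delta}\ll_\delta2^r\epsilon_r^{k\delta}.
\]
Summing, and using $\epsilon_{r+1}/\epsilon_r\to1$ again, we get
\[
4^RE_\delta(a_i;2^R)\ll1+\sum_{r<R}4^r\epsilon_r^{k\delta}\ll4^R\epsilon_R^{k\delta}.
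\]
This completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor:growth}]
Suppose that $a$ satisfies the growth condition with exponent $s>0$, and put $q=(\log N)^{-s}$. Every unit interval contains $a(n)$ for $O(qN)$ indices $n\le N$. Hence
\[
E_{1/k}(a;N)\ll q\sum_{j\le1/q}j^{-1/k}+q^{1/k}\ll q^{1/k},
\]
and Theorem \ref{thm:weyl} applies if $s>k$. Conversely, take $\epsilon_r=1/(r\log(r+2))$ in the construction above. The run containing $n$ has length $o(n/(\log n)^k)$, and different runs carry different integer values. So each $a_i$ satisfies the growth condition with every exponent $s\le k$.
\end{proof}

\section{The sharp multidimensional Koksma theorem}\label{sec:koksma}

\subsection{An oscillatory integral with many exponentials}

Let $\cH$ be a finite set of positive non-constant analytic functions, no two of them proportional. Let $I$ be a compact interval on which \eqref{eq:wronsk} holds, no $h'$ vanishes, and $h'/h\ne\tilde h'/\tilde h$ at every point for all distinct $h,\tilde h\in\cH$. This amounts to avoiding a discrete set. It is essential that the next bound depends neither on the number of exponentials nor on $p$.

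\begin{lemma}\label{lem:exp}
For every $A\ge1$ there are $L\ge1$ and $c>0$ with the following property. Let $\cB_h\subset[L,\infty)$, for $h\in\cH$, be finite sets, not all empty, such that distinct elements of the same set differ by at least $L$. Let $B$ be the largest element of their union. Suppose that
\[
\theta=p+\Psi,\qquad\Psi=\sum_{h\in\cH}\sum_{\beta\in\cB_h}c_{h,\beta}\,e^{\beta h},
\]
where $p'\in V$ and the coefficients are real with $1\le|c_{h,\beta}|\le A$. Then
\[
\Big|\int_Ie(\theta)\dx\Big|\ll e^{-cB}.
\]
\end{lemma}

\begin{proof}
Implied constants in this proof do not depend on $L$, which is chosen large at the end. Let $r=d+\#\cH$. Ignore those $h$ for which $\cB_h$ is empty. For the others, let $\beta_h=\max\cB_h$ and $c_h=c_{h,\beta_h}$.

Fix $x\in I$ and put $M=\max_he^{\beta_hh(x)}$, so that $\log M\asymp B$. Call $h$ \emph{active} if $\beta_hh(x)\ge\log M-\sqrt B$, and let $\kappa_h=\beta_hh'(x)/B$. We have
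\[
(e^{\beta h})^{(s)}=\big((\beta h')^s+O(\beta^{s-1})\big)e^{\beta h},\qquad\sum_{j\ge1}e^{-jLh(x)}\ll1/L,\qquad B\ge L.
\]
It follows that for $1\le s\le r+1$,
\begin{equation}\label{eq:top}
B^{-s}\Psi^{(s)}(x)=\sum_{h\text{ active}}c_h\kappa_h^se^{\beta_hh(x)}+O(M/L).
\end{equation}
In particular $|\Psi^{(s)}(x)|\ll B^sM$. For active $h$,
\[
\kappa_h=\frac{\log M}B\cdot\frac{h'(x)}{h(x)}+O(B^{-1/2}).
\]
If $L$ is large, these numbers are therefore bounded, and bounded away from zero and from each other. Let $q$ be the number of active $h$. The Vandermonde type matrix $(\kappa_h^s)$, with $h$ active and $d<s\le d+q$, then has a bounded inverse. Thus \eqref{eq:top} gives, for large $L$,
\begin{equation}\label{eq:lower}
\max_{d<s\le r}B^{-s}|\Psi^{(s)}(x)|\gg M.
\end{equation}

Let $P=\|p'\|$ and $G=\max_{1\le s\le r}|\theta^{(s)}(x)|$, and let $C_0$ be a large constant independent of $L$. If $P\ge C_0B^dM$, then $p$ dominates $\Psi$ in the first $d$ derivatives, and \eqref{eq:wronsk} gives $G\gg P$. If $P<C_0B^dM$, then $B^{-s}|p^{(s)}(x)|\ll M/L$ for $d<s\le r$, and \eqref{eq:lower} gives $G\gg B^{d+1}M$ once $L$ is large.

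In both cases $G\gg M+P$. Hence $G\gg e^{c_1B}$ for some $c_1>0$, and
\[
|\theta^{(r+1)}(x)|\ll B^{r+1}(M+P)\ll B^{r+1}G.
\]
These bounds hold at every $x\in I$, so Lemma \ref{lem:jet} bounds the integral by $O(B^{r+1}e^{-c_1B/r})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:koksma}}

Put $h_j=\log g_j$. When $g_i=g_j^\rho$ we may replace $(g_i,b_i)$ by $(g_j,\rho b_i)$. So we may assume that any two of the $h_j$ are equal or non-proportional, and that $|b_i-b_j|\to\infty$ in density whenever $i\ne j$ and $h_i=h_j$.

Fix $v\in\Z^l\setminus\{0\}$ and $w\in\Z^k$, and put
\begin{equation}\label{eq:phases}
\Phi_n=\sum_{j=1}^lv_je^{b_j(n)h_j},\qquad p_n=\sum_{i=1}^kw_ia_i(n)f_i,\qquad\phi_n=\Phi_n+p_n .
\end{equation}
The Weyl sums of \eqref{eq:KW} with $v=0$ are those of \eqref{eq:W}. It therefore suffices to prove that $F_N=\frac1N\sum_{n\le N}e(\phi_n)\to0$ almost everywhere on an interval $I$ as in Lemma \ref{lem:exp}, where $\cH=\{h_1,\dots,h_l\}$. Let $L,c$ be given by that lemma for $A=\max|v_j|$, and fix $\eta\in(0,1)$.

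\smallskip
\emph{Step 1: separated sets.}
Call a set $S$ of $K\ge L$ indices \emph{separated} if $b_j(n)\ge K$ for all $j$ and all $n\in S$, and
\[
|b_i(m)-b_j(n)|\ge L\qquad\text{whenever } m,n\in S,\ h_i=h_j,\ (i,m)\ne(j,n).
\]
We claim that for such a set,
\begin{equation}\label{eq:LD}
\mu\Big\{x\in I:\Big|\frac1K\sum_{n\in S}e(\phi_n(x))\Big|>2\eta\Big\}\ll e^{-c'K},
\end{equation}
where $c'>0$ does not depend on $S$ or $K$.

By Lemma \ref{lem:exp}, $\int_Ie\big(\sum_{n\in S}\sigma_n\phi_n\big)\dx\ll e^{-cK}$ for every non-zero $\sigma\in\{0,\pm1\}^S$. Let $\zeta$ be a fourth root of unity, $Y_n=\operatorname{Re}\big(\zeta e(\phi_n)\big)$ and $t=\min(c,\eta)$. By convexity,
\[
e^{tY_n}\le\cosh t\,(1+Y_n\tanh t).
\]
Expand $\prod_{n\in S}(1+Y_n\tanh t)$ in the functions $e(\sum\sigma_n\phi_n)$. The term $\sigma=0$ has coefficient $1$, and the moduli of all the coefficients sum to $(1+\tanh t)^K\le e^{cK}$. The product thus has integral $O(1)$ over $I$. As $\cosh t\le e^{t^2/2}$, we obtain
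\[
\mu\Big\{x\in I:\sum_{n\in S}Y_n>\eta K\Big\}\ll e^{(t^2/2-t\eta)K}\le e^{-t\eta K/2}.
\]
Taking the union over the four values of $\zeta$ proves \eqref{eq:LD}.

\smallskip
\emph{Step 2: splitting $\{1,\dots,N\}$.}
Let $Q=\max_jQ(b_j;N)$. By \eqref{eq:CS} there is a constant $C\ge l^2$ such that at most $CN^2Q$ ordered pairs $(m,n)$, the diagonal ones included, satisfy $|b_i(m)-b_j(n)|<L$ for some $i,j$. Join distinct $m,n\le N$ by an edge if they form such a pair. Put
\[
K=\lfloor\eta^2/(CQ)\rfloor .
\]
By \eqref{eq:loglog}, $K/\log\log N\to\infty$.

By Cauchy--Schwarz, $0\le b_j(n)<K$ holds for at most $N\sqrt{KQ}\le\eta N/l$ indices $n\le N$. We discard these indices for every $j$. We also discard the $o(N)$ indices for which some $b_j(n)$ is negative, or $|b_i(n)-b_j(n)|<L$ for some $i\ne j$ with $h_i=h_j$. Any $K$ of the remaining indices that are pairwise non-adjacent form a separated set.

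Tur\'an's theorem states that a graph with $u$ vertices and $u'$ edges has at least $u^2/(u+2u')$ pairwise non-adjacent vertices. So every set of at least $\eta N$ remaining indices contains at least $\eta^2/(CQ)\ge K$ pairwise non-adjacent ones. We remove separated sets one at a time. For large $N$, this partitions all but at most $3\eta N$ of the indices $n\le N$ into separated sets of size $K$.

\smallskip
\emph{Step 3: conclusion.}
By \eqref{eq:LD} and Markov's inequality, the following holds for all $x\in I$ outside a set of measure $O(e^{-c'K}/\eta)$. The average of $e(\phi_n(x))$ has modulus at most $2\eta$ on all but a proportion $\eta$ of the separated sets. For such $x$ we have $|F_N(x)|\le6\eta$. Thus
\[
\mu\{x\in I:|F_N(x)|>6\eta\}\le(\log N)^{-2}
\]
for large $N$, and Lemma \ref{lem:BC} applies. \qed

\subsection{Proof of Theorem \ref{thm:koksmasharp}}

Let $\nu$ be a probability measure on $U$ equivalent to Lebesgue measure, and let $q$ be a non-zero integer. By Lemma \ref{lem:exp}, $\int_Ie(qg^\beta)\dx\to0$ as $\beta\to\infty$, for every compact interval $I$ on which $g'\ne0$. The indicator functions of these intervals span a dense subspace of $L^1(U)$. Hence $\int_Xe(qg^\beta)\,\mathrm d\nu\to0$ for every measurable $X\subset U$, and consequently
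\begin{equation}\label{eq:mix}
\nu\big\{x\in X:\{g(x)^\beta\}<\tfrac12\big\}\longrightarrow\tfrac12\nu(X)\qquad(\beta\to\infty),
\end{equation}
where $\{\cdot\}$ denotes the fractional part.

Let $A$ be a large integer and $m_r=\lfloor\log_2r\rfloor$. Put $b(n)=n$ on an initial range $n\le2^{r_0}$. For $r\ge r_0$, divide the block $2^r<n\le2^{r+1}$ into $Am_r$ runs whose lengths differ by at most $1$. The sequence $b$ will be constant on runs and will increase strictly from each run to the next. The runs that meet $[1,N]$ have length $O(N/(A\log\log N))$. So $Q(b;N)\le\kappa/\log\log N$ for large $N$, provided that $A$ is large enough.

Let $Z_r$ be the set of $x$ such that $\{g(x)^{b(n)}\}<1/2$ for all $n$ in the first $m_r$ runs of block $r$. Using \eqref{eq:mix}, choose the values on these runs one after another, so large that
\[
\nu(X\cap Z_r)\ge2^{-m_r-1}\nu(X)\ge\frac{\nu(X)}{2r}
\]
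for every $X$ in the finite algebra generated by $Z_{r_0},\dots,Z_{r-1}$. Then for every $R\ge r_0$,
\[
\nu\Big(\bigcap_{r\ge R}(U\setminus Z_r)\Big)\le\prod_{r\ge R}\Big(1-\frac1{2r}\Big)=0.
\]
So almost every $x$ lies in infinitely many $Z_r$. For such $x$ there are infinitely many $r$ with $\{g(x)^{b(n)}\}<1/2$ throughout the range $2^r<n\le(1+\frac1{2A})2^r$. This is impossible for a u.d.\ sequence. \qed

\section{A necessary and sufficient condition}\label{sec:criterion}

Under the hypotheses of Theorem \ref{thm:criterion}, a sum of exponentials may be much smaller than its largest term. We therefore do not estimate the size of such sums, and compare their logarithmic derivatives instead.

\subsection{Logarithmic derivatives of exponential sums}

We use the following consequence of the change of variables formula. If a real function $y$ is $C^1$ on $I$ outside a finite set and takes each value at most $C$ times, then
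\begin{equation}\label{eq:indicatrix}
\mu\{x\in I:|y(x)|\le s,\ |y'(x)|\ge t\}\le2Cs/t\qquad(s,t>0).
\end{equation}
The bound is also true, trivially, if $y$ is constant. Part (a) of the next lemma is the classical Rolle argument; compare \cite{Khovanskii}.

\begin{lemma}\label{lem:logder}
Let $W$ be a finite dimensional space of analytic functions, let $I\subset U$ be a compact interval and let $q\in\N$. There is a constant $C$ such that every function
\[
\Psi=\sum_{j=1}^qR_je^{H_j}\not\equiv0\qquad(R_j,H_j\in W)
\]
has the following properties.
\begin{enumerate}
\item[(a)] It has at most $C$ zeros in $I$.
\item[(b)] For every $T\ge1$, $\ \mu\big\{x\in I:\min_j|\Psi'/\Psi-H_j'|>T\big\}\le C/T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $q$, for all spaces $W$ at once.

For $q=1$ we must bound the number of zeros of a non-zero $R\in W$, and the measure of $\{|R'/R|>T\}$. We may take $R$ in the unit sphere of $W$. Given $R_0$ in that sphere, choose a thin rectangle $\Omega\subset\C$ containing $I$ in its interior, such that all of $W$ extends holomorphically past $\Omega$ and $R_0$ has no zero on $\partial\Omega$. Every $R$ close to $R_0$ has the same number of zeros $z_i$ in $\Omega$ as $R_0$ does. Moreover, for $x\in I$,
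\[
\frac{R'(x)}{R(x)}=\sum_i\frac1{x-z_i}+\frac1{2\pi\sqrt{-1}}\oint_{\partial\Omega}\frac{R'(\xi)}{R(\xi)}\frac{\mathrm d\xi}{\xi-x}=\sum_i\frac1{x-z_i}+O(1).
\]
This gives (a) and (b) near $R_0$, and the sphere is compact.

Now let $q\ge2$. We may assume that $R_1\not\equiv0$. Put $\chi=\Psi/(R_1e^{H_1})$ and $\kappa_j=H_j'-H_1'$. Then
\[
\widetilde\Psi:=R_1^2\chi'=\sum_{j=2}^q\big(R_1R_j'-R_1'R_j+R_1R_j\kappa_j\big)e^{H_j-H_1}.
\]
This is a sum of the same kind with $q-1$ terms, over a finite dimensional space that depends only on $W$. If $\widetilde\Psi\equiv0$, then $\Psi$ is a multiple of $R_1e^{H_1}$ and we are in the case $q=1$. Otherwise (a) follows from Rolle's theorem, applied to $\chi$ between the zeros of $R_1$. So (a) holds for $q$ terms and every $W$.

To prove (b), apply the induction hypothesis to $\widetilde\Psi$, and the case $q=1$ to $R_1$ and to each $\kappa_j\not\equiv0$. At every $x$ outside a set of measure $O(1/T)$ we get
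\[
|R_1'/R_1|\le T,\qquad|\kappa_j'|\le T|\kappa_j|\ \text{ for all }j,\qquad|\chi''/\chi'-\kappa_j|\le3T\ \text{ for some }j\ge2 .
\]
Consider such a point and such a $j$. Let $u=\chi'/\chi$ and $z=u-\kappa_j$. Since $u'=u(\chi''/\chi'-u)$ and $|\kappa_j|\le|u|+|z|$,
\[
|u'+uz|\le3T|u|,\qquad|z'+uz|\le4T|u|+T|z| .
\]
If $\min(|u|,|z|)\le10T$, then $\Psi'/\Psi=u+R_1'/R_1+H_1'$ lies within $11T$ of $H_1'$ or of $H_j'$. Otherwise $|u'|,|z'|\ge|uz|/2$. In that case whichever of $u,z$ has the smaller modulus, call it $y$, satisfies
\begin{equation}\label{eq:recip}
|1/y|\le1/(10T),\qquad|(1/y)'|\ge1/2 .
\end{equation}
Here $y$ is one of the $q$ functions $\Psi'/\Psi-R_1'/R_1-H_i'$. For a real constant $\gamma$, the equation $y=\gamma$ implies
\[
R_1\Psi'-\big(R_1'+(H_i'+\gamma)R_1\big)\Psi=0.
\]
The left side is a sum with $q$ terms over a finite dimensional space independent of $\gamma$. By (a), $y$ is constant or takes each value $O(1)$ times. So by \eqref{eq:indicatrix} the set where \eqref{eq:recip} holds has measure $O(1/T)$. This proves (b) with $11T$ in place of $T$, which is enough.
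\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

Put $h_j=\log g_j$. Fix $v\in\Z^l\setminus\{0\}$, $w\in\Z^k$ and $\rho>0$, and use the notation \eqref{eq:phases}. Let $I$ be a compact interval on which no $h_j'$ vanishes and each ratio $h_i'/h_j'$ is constant or has non-vanishing derivative. Let $c_{ij}=h_i'/h_j'$ if this ratio is constant, and $c_{ij}=1$ otherwise. Define
\[
X_n=\{x\in I:|\Phi_n(x)|>\rho\},\qquad\Delta=\Delta(m,n)=\min_{i,j}|b_j(n)-c_{ij}b_i(m)| .
\]
Lemma \ref{lem:logder} will be used with $q=2l+1$ and with a single space $W$, independent of $m$ and $n$.

\begin{lemma}\label{lem:pair}
For all $m,n\in\N$,
\[
\Big|\int_{X_m\cap X_n}e(\phi_n-\phi_m)\dx\Big|\ll_\rho(1+\Delta)^{-1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $\Delta$ is large. Put $T=\Delta^{1/2}$ and $\theta=\phi_n-\phi_m$. If $|b_j(n)|<\Delta/2$ for some $j$, then $|b_i(m)|\gg\Delta$ for all $i$. Since $c_{ji}=1/c_{ij}$, interchanging $m$ and $n$ changes $\Delta$ by a bounded factor. So we may assume that $|b_j(n)|\gg\Delta$ for all $j$.

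Outside a subset of $I$ of measure $O(1/T)$ we then have, for all $i,j$,
\begin{equation}\label{eq:nonres}
|b_j(n)h_j'|\ge4T,\qquad|b_j(n)h_j'-b_i(m)h_i'|\ge4T .
\end{equation}
Indeed, the first quantity is $\gg\Delta$ on $I$, and so is the second if $h_i'/h_j'$ is constant. If the ratio is not constant, the second inequality can fail only where $|b_j(n)h_j'/h_i'-b_i(m)|\ll T$. That set has measure $O(T/|b_j(n)|)=O(1/T)$.

Write $\theta'=\Psi_1-\Psi_2$, where $\Psi_1=\Phi_n'$ and $\Psi_2=\Phi_m'+p_m'-p_n'$. We may assume that $\Phi_n\not\equiv0$, since otherwise $X_n$ is empty. By Lemma \ref{lem:logder}(b) and \eqref{eq:nonres}, outside a set of measure $O(1/T)$ we have
\begin{equation}\label{eq:big}
|\Psi_1|\ge3T|\Phi_n| .
\end{equation}
We claim that, outside another set of measure $O(1/T)$,
\begin{equation}\label{eq:nocancel}
|\Psi_1-\Psi_2|\ge|\Psi_1|/2 .
\end{equation}
This is clear if $\Psi_1\equiv0$ or $\Psi_2\equiv0$. Otherwise we apply Lemma \ref{lem:logder}(b) to both functions. Outside a set of measure $O(1/T)$, the ratio $\Psi_1'/\Psi_1$ is within $T$ of some $b_j(n)h_j'$, and $\Psi_2'/\Psi_2$ is within $T$ of $0$ or of some $b_i(m)h_i'$. By \eqref{eq:nonres}, the function $y=\log|\Psi_1/\Psi_2|$ therefore satisfies $|y'|\ge2T$ outside a set of measure $O(1/T)$. By Lemma \ref{lem:logder}(a) applied to $\Psi_1\pm e^\gamma\Psi_2$, it is constant or takes each value $\gamma$ only $O(1)$ times. So \eqref{eq:indicatrix} gives $|y|>1$ outside a set of measure $O(1/T)$, and $|y|>1$ implies \eqref{eq:nocancel}.

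By \eqref{eq:big} and \eqref{eq:nocancel}, the set $X=\{x\in X_m\cap X_n:|\theta'(x)|>\rho T\}$ contains all of $X_m\cap X_n$ except for a set of measure $O(1/T)$. Apply Lemma \ref{lem:logder}(a) to those of the functions $\Phi_m\pm\rho$, $\Phi_n\pm\rho$, $\theta'\pm\rho T$ and $\theta''$ that are not identically zero. This shows that $X$ is a disjoint union of $O(1)$ intervals on each of which $\theta'$ is monotone. By \eqref{eq:vdC}, $\int_Xe(\theta)\dx\ll1/(\rho T)$.
\end{proof}

The function $(1+|t|)^{-1/2}$ is even, and on $[0,\infty)$ it is convex and decreases to zero. By P\'olya's criterion it is positive definite. Hence
\[
\frac1{N^2}\sum_{m,n\le N}\big(1+|b_j(n)-c_{ij}b_i(m)|\big)^{-1/2}\le\sqrt{E_{1/2}(b_j;N)\,E_{1/2}(c_{ij}b_i;N)} .
\]
Together with Lemma \ref{lem:pair} this gives
\[
\int_I\Big|\frac1N\sum_{n\le N}1_{X_n}e(\phi_n)\Big|^2\dx\ll_\rho\sum_{j=1}^lE_{1/2}(b_j;N).
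\]
By Lemma \ref{lem:BC}, these truncated averages tend to zero almost everywhere. Consequently, for almost every $x\in U$, for all $v\ne0$, all $w$ and all rational $\rho>0$,
\begin{equation}\label{eq:final}
\limsup_{N\to\infty}\Big|\frac1N\sum_{n\le N}e(\phi_n(x))\Big|\le\overline{\mathrm d}\,\{n:|\Phi_n(x)|\le\rho\},
\end{equation}
where $\overline{\mathrm d}$ denotes upper density. Fix such an $x$.

Assume (2). Then the right side of \eqref{eq:final} tends to zero with $\rho$. For if it stayed above some $\gamma>0$, we could choose a rapidly increasing sequence $N_s$ such that at least $\gamma N_s/2$ indices $n\in(N_{s-1},N_s]$ satisfy $|\Phi_n(x)|\le1/s$. These indices would form a set of positive upper density along which $\Phi_n(x)\to0$. So the Weyl sums with $v\ne0$ tend to zero. Those with $v=0$ and $w\ne0$ do so because \eqref{eq:W} is u.d., and (1) follows.

Conversely, (1) implies that \eqref{eq:W} is u.d., and that $(\Phi_n(x))$ is u.d.\ for every $v\ne0$. A u.d.\ sequence cannot tend to zero along a set of positive upper density, so (2) holds. \qed

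\section{Further remarks and questions}\label{sec:final}

\subsection{Jointly scattered sequences}

Theorem \ref{thm:weylsharp} concerns case (2) of Theorem \ref{thm:weyl}. Case (1) behaves differently. For example, if all non-trivial combinations of the $a_i$ satisfy the growth condition, then the next result shows that any exponent $s>2$ suffices, in every dimension.

\begin{proposition}\label{prop:joint}
Let $f_1,\dots,f_k$ be non-constant analytic functions. Suppose that for every non-trivial real linear combination $c$ of $a_1,\dots,a_k$ there is $\epsilon>0$ with $Q(c;N)\ll(\log N)^{-2-\epsilon}$. Then \eqref{eq:W} is u.d.\ for almost every $x\in U$.
\end{proposition}

\begin{proof}
Let $\phi_n$ and $F_N$ be as in the proof of Theorem \ref{thm:weyl}, and let $I$ be a compact interval on which no $f_i'$ vanishes. For each $x\in I$ the hypothesis applies to $c(n)=\phi_n'(x)$. So $I$ is a countable union of measurable sets $X$, on each of which it holds with a fixed $\epsilon$ and a fixed implied constant. Fix one such $X$ and put $\ell=(\log N)^{-1-\epsilon/2}$.

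Cut $I$ into equal intervals of length comparable to $\ell$. Let $J_1,\dots,J_R$ be those that meet $X$, in increasing order, and pick $x_s\in J_s\cap X$. Let $\theta=\phi_m-\phi_n$. By Lemma \ref{lem:logder}(a), for all but $O(1)$ values of $s$ the function $\theta'$ is monotone and of constant sign on $[x_{s-1},x_{s+1}]\supset J_s$. For these $s$, \eqref{eq:vdC} and the trivial bound give
\[
\Big|\int_{J_s}e(\theta)\dx\Big|\ll\frac\ell{1+\ell|\theta'(x_{s-1})|}+\frac\ell{1+\ell|\theta'(x_{s+1})|}.
\]
By \eqref{eq:CS}, $\theta'(x_s)$ lies in any given unit interval for a proportion $O(\ell^2)$ of the pairs $m,n\le N$. The average of $(1+\ell|\theta'(x_s)|)^{-1}$ over all pairs is therefore
\[
\ll\ell^2\sum_{0\le j\le\ell^{-2}}(1+\ell j)^{-1}+\ell\ll\ell\log(1/\ell).
\]
As $R\ll1/\ell$, we conclude that $\int_X|F_N|^2\dx\le\sum_s\int_{J_s}|F_N|^2\dx\ll\ell\log(1/\ell)$. Lemma \ref{lem:BC} finishes the proof.
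\end{proof}

We have not been able to answer the following.

\begin{question}
Does Theorem \ref{thm:weyl} hold for jointly $1$-scattered sequences? Does Theorem \ref{thm:criterion} hold for $1$-scattered exponents?
\end{question}

For the first of these, the natural second moment bound is of Mizohata--Takeuchi type. Estimates of that type fail with a power loss even for the parabola \cite{MT}, which suggests that a different method would be needed.

\subsection{More general compositions}

Bergelson and Moreira also propose two conjectures in which products and powers are replaced by general functions $u_n$ of Koksma type. Both fail in their stated form.

\begin{example}
Conjecture 4.3 of \cite{BM} predicts that $\big(u_n(f_1(x)),\dots,u_n(f_k(x))\big)$ is u.d.\ almost everywhere under two assumptions. The functions $1,f_1,\dots,f_k$ are linearly independent, and the $u_n$ satisfy Koksma's conditions: each $|u_m'-u_n'|$ is monotone and $(u_n')$ is $1$-scattered at the endpoints. Take $u_n(x)=ne^x$, $f_1(x)=x$ and $f_2(x)=\log(1+e^x)$. The assumptions hold on every compact interval, but $u_n(f_2(x))-u_n(f_1(x))=n$ is always an integer.
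\end{example}

\begin{example}
Conjecture 4.4 of \cite{BM} predicts the same for $\big(u_{1,n}(f_1(x)),\dots,u_{k,n}(f_k(x))\big)$, when the $f_i$ are analytic and the derivatives $u_{i,n}'$ are monotone and jointly scattered at each point. Take $u_{1,n}(x)=e^{n^2+nx}$, $u_{2,n}(x)=u_{1,n}(x-1)$, $f_1(x)=x$ and $f_2(x)=x+1$. Every non-trivial combination of $u_{1,n}'(x)$ and $u_{2,n}'(x)=e^{-n}u_{1,n}'(x)$ is eventually monotone in $n$ with gaps tending to infinity, and so it is scattered. Yet the two coordinates are equal.
\end{example}

\end{document}
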